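\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{L}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Simple skew group rings and the growth of modules over noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field. We show that every real number $\alpha\geq 2$ is the Gelfand--Kirillov dimension of a simple module over a simple hereditary noetherian domain with center $k$. If $k$ is neither algebraically closed nor real closed, the same holds for every $\alpha\geq 1$, and this determines all the values which the dimension takes on finitely generated modules over noetherian $k$-algebras. Over an infinite field we prescribe the growth function itself, and over $\mathbb{C}$ one algebra realizes all $\alpha\geq 2$ at once. Our algebras are skew group rings $R\rtimes\Z$ with $R$ commutative and noetherian; they are not finitely generated. For simple modules over rings of this form we prove that there is a gap between dimensions $1$ and $2$ exactly when $k$ is algebraically closed or real closed.
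\end{abstract}

\section{Introduction}

The Gelfand--Kirillov dimension is a growth exponent, and in general it need not be an integer. Borho and Kraft \cite{BK} realized every real number $\alpha\geq2$ as the dimension of an algebra. Irving and Warfield \cite{IW} constructed simple modules and primitive algebras of prescribed real dimension (see also \cite{Vishne}), and Nekrashevych \cite{Nek} constructed simple algebras of prescribed real dimension from minimal subshifts. The familiar noetherian algebras behave differently. Finite dimensions of finitely generated modules are integers over enveloping algebras of finite-dimensional Lie algebras, over Weyl algebras, more generally over somewhat commutative algebras \cite{MS}, and over noetherian PI algebras \cite[Chapter 10]{KL}. It is an old question how much of this regularity is due to the ascending chain condition alone; see \cite{KL} and \cite{Bell} for background. We know of no published example of a finitely generated module over a noetherian algebra whose dimension is finite and not an integer, let alone irrational.

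In this paper we ask which numbers are dimensions of finitely generated modules over noetherian $k$-algebras. If $k$ is neither algebraically closed nor real closed, the answer is $\{0\}\cup[1,\infty]$. This is also the set of dimensions of arbitrary modules over arbitrary algebras, so the chain condition imposes no restriction at all. Over the remaining fields we obtain every value in $\{0,1\}\cup[2,\infty]$. Each non-zero value is attained by a simple module over a simple hereditary noetherian domain.

Two limitations should be stated. First, our algebras are not finitely generated and have infinite dimension themselves, so the results concern modules and say nothing about the dimensions of noetherian algebras. Some such feature is unavoidable, since finitely presented noetherian algebras give only countably many values (Remark \ref{countable}). Second, over algebraically closed and real closed fields we exclude the interval $(1,2)$ only for simple modules over skew group rings of $\Z$ with commutative noetherian coefficients.

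The method is to turn a sufficiently generic two-sided sequence in a field into a Dedekind domain with an automorphism. The skew group ring is simple by the criterion in terms of maximal commutativity from \cite{Oinert} and \cite{GOR}, and it has a simple module whose growth can be read off from the sequence. Several ingredients have precedents. Principal ideal domains with prescribed residue fields were constructed by Heitmann \cite{Heitmann}. Skew Laurent rings over specially built Dedekind domains were used by Smertnig \cite{Smertnig} to realize class groups. Our genericity condition is a version, in infinitely many variables, of the critical density of orbits used in \cite{Rogalski}.

Section 2 contains the construction. In section 3 we apply it to sequences of rational functions and obtain modules of prescribed growth. In section 4 we apply it to sequences of algebraic elements and treat the interval $(1,2)$.

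Algebras are unital, modules are left modules, and noetherian means left and right noetherian. A \emph{frame} of a $k$-algebra $A$ is a finite-dimensional subspace containing $1$. The Gelfand--Kirillov dimension of a non-zero $A$-module $M$ is
$$\GK M=\sup_{V,M_0}\ \limsup_{n\to\infty}\frac{\log\dim_k V^nM_0}{\log n},$$
where $V$ runs over the frames of $A$ and $M_0$ over the non-zero finite-dimensional subspaces of $M$. The chain $V^nM_0$ is either strictly increasing or eventually constant, so $\GK M$ never lies in $(0,1)$.

Let $g$ be a non-decreasing function. We say that $M$ \emph{has growth} $g$ if the following two conditions hold.
\begin{itemize}
\item For all $V$ and $M_0$ there is an integer $C$ with $\dim V^nM_0\leq Cg(Cn)$ for all $n\geq1$.
\item For some $V$, $M_0$ and $C$ we have $g(n)\leq C\dim V^{Cn}M_0$ for all $n\geq 1$.
\end{itemize}
In that case $\GK M=\limsup \log g(n)/\log n$.

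If $\sigma$ is an automorphism of a commutative $k$-algebra $R$, then the skew group ring $R\rtimes_\sigma\Z$ consists of the finite sums $\sum f_it^i$, with $f_i\in R$ and $i\in\Z$, multiplied according to $tf=\sigma(f)t$. The ring $R$ is called \emph{$\Z$-simple} if $0$ and $R$ are its only ideals $I$ with $\sigma(I)=I$. A frame of the form $W+kt+kt^{-1}$, where $W$ is a frame of $R$, will be called \emph{standard}. Every frame lies in a power of a standard one, so upper bounds on growth need only be checked for standard frames.

\section{Generic sequences, Dedekind domains and simplicity}

In this section $L$ is a field extension of $k$ of finite transcendence degree. We write $k[X]$ for the polynomial ring in the variables $x_i$, $i\in\Z$, and $K$ for its field of fractions. Let $\sigma$ be the $k$-automorphism of $K$ with $\sigma(x_i)=x_{i+1}$. For a sequence $a=(a_i)_{i\in\Z}$ in $L$ and a polynomial $F$, let $F(a)$ be the value of $F$ at $x_i=a_i$. Let $a[j]$ be the shifted sequence $(a_{i+j})_{i\in\Z}$, so that $(\sigma^jF)(a)=F(a[j])$.

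\begin{definition}\label{adm}
A non-empty family $(a^\lambda)_{\lambda\in\Lambda}$ of sequences in $L$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] for each non-zero $F\in k[X]$ there are only finitely many $(\lambda,j)\in\Lambda\times\Z$ with $F(a^\lambda[j])=0$;
\item[(ii)] for each $\lambda$, every element of $L$ has the form $F(a^\lambda)/G(a^\lambda)$, where $F,G\in k[X]$ and $G(a^\mu[j])\neq0$ for all $(\mu,j)\in\Lambda\times\Z$.
\end{enumerate}
\end{definition}

Condition (ii) holds, with $G=1$, whenever the terms of each sequence generate $L$ as a $k$-algebra.

\begin{theorem}\label{construction}
Let $(a^\lambda)_{\lambda\in\Lambda}$ be admissible. Then there are a Dedekind domain $R$, with $k[X]\subseteq R\subseteq K$ and $\sigma(R)=R$, and surjective $k$-algebra homomorphisms $\rho_{\lambda,j}:R\to L$ extending $F\mapsto F(a^\lambda[j])$, such that:
\begin{enumerate}
\item[(a)] $A=R\rtimes_\sigma\Z$ is a simple hereditary noetherian domain with center $k$;
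\item[(b)] for each $\lambda$, the space $M_\lambda=\bigoplus_{j\in\Z}Le_j$ is a simple $A$-module under
$$f\cdot ye_j=\rho_{\lambda,j}(f)\,ye_j,\qquad t\cdot ye_j=ye_{j-1}\qquad(f\in R,\ y\in L).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first define the valuations which cut out $R$. Let $\Bbbk$ be the prime field of $k$. Since $\Bbbk[[z]]$ is uncountable, it contains elements $u_i$, $i\in\Z$, which are algebraically independent over $\Bbbk(z)$. The subfields $\Bbbk((z))$ and $L$ of $L((z))$ are linearly disjoint over $\Bbbk$, so the $u_i$ remain algebraically independent over $L(z)$. Hence, for each $\lambda$, there is a $k$-embedding
$$\iota_\lambda:K\to L((z)),\qquad x_i\mapsto a^\lambda_i+zu_i.$$

For $\omega=(\lambda,j)\in\Lambda\times\Z$, let $v_\omega(f)$ be the order in $z$ of $\iota_\lambda(\sigma^jf)$, and let $O_\omega\subseteq K$ be the valuation ring of $v_\omega$. Let $\rho_\omega:O_\omega\to L$ send $f$ to the constant term of $\iota_\lambda(\sigma^jf)$. Then $k[X]\subseteq O_\omega$ and $\rho_\omega(F)=F(a^\lambda[j])$. Since $L$ has finite transcendence degree, $\rho_\omega$ kills some non-zero polynomial. Thus $v_\omega$ is non-trivial and $O_\omega$ is a discrete valuation ring. Applying (i) to a numerator and a denominator, we obtain:
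\begin{equation}\label{finchar}
\text{if } 0\neq f\in K, \text{ then } v_\omega(f)=0 \text{ for all but finitely many }\omega.
\end{equation}

Put $R=\bigcap_\omega O_\omega$. We have $v_{\lambda,j}\circ\sigma=v_{\lambda,j+1}$, so $\sigma(R)=R$, and $\rho_{\lambda,j}\circ\sigma=\rho_{\lambda,j+1}$ on $R$. A polynomial $G$ as in (ii) is a unit of $R$. Therefore $\rho_{\lambda,0}(R)=L$, and so $\rho_\omega(R)=L$ for all $\omega$. It follows that $P_\omega=R\cap\ker\rho_\omega$ is a non-zero maximal ideal of $R$, and that the residue field of $O_\omega$ is the simple $R$-module $R/P_\omega$.

Next we show that $R$ is a Dedekind domain. Let $0\neq f\in R$. Since $fR=\bigcap_\omega fO_\omega$, the natural map
$$R/fR\longrightarrow\prod_\omega O_\omega/fO_\omega$$
is injective. By \eqref{finchar} only finitely many factors are non-zero, and $O_\omega/fO_\omega$ has a finite filtration with quotients $R/P_\omega$. So $R/fR$ has finite length, and its composition factors are among the $R/P_\omega$. Consequently $R$ is noetherian of Krull dimension one, and every maximal ideal of $R$ is one of the $P_\omega$. As an intersection of valuation rings, $R$ is integrally closed. Hence it is a Dedekind domain.

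We now prove (a). Suppose that $I$ is a proper ideal of $R$ with $\sigma(I)=I$, and choose $P_{\lambda,j}\supseteq I$. For $f\in I$ and every $i\in\Z$ we have $v_{\lambda,j+i}(f)=v_{\lambda,j}(\sigma^if)>0$, so $f=0$ by \eqref{finchar}. Thus $R$ is $\Z$-simple. If $\sum f_it^i$ commutes with $x_0$, then $f_i(x_i-x_0)=0$ for all $i$, so $f_i=0$ for $i\neq0$. Thus $R$ is maximal commutative in $A$. A skew group ring $R\rtimes G$ over a commutative ring is simple if and only if $R$ is $G$-simple and maximal commutative in it (\cite[Theorem 6.13]{Oinert}, or \cite[Theorem 2.3]{GOR}). So $A$ is simple.

A skew Laurent ring over a noetherian domain is a noetherian domain, and a simple skew Laurent ring over a commutative Dedekind domain is hereditary \cite[1.4.5 and 7.11.2]{MR}. A central element $f$ of $A$ lies in $R$ and is fixed by $\sigma$. For large $n$ the rational functions $f$ and $\sigma^nf$ involve disjoint sets of variables, so $f\in k$.

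For (b), the relation $tf=\sigma(f)t$ holds on $M_\lambda$ because $\rho_{\lambda,j-1}\circ\sigma=\rho_{\lambda,j}$. The maximal ideals $P_{\lambda,j}=\sigma^{-j}(P_{\lambda,0})$, $j\in\Z$, are pairwise distinct, for otherwise their intersection would be a non-zero proper $\sigma$-invariant ideal. In a non-zero submodule of $M_\lambda$, take a non-zero element with as few non-zero components as possible. If it had non-zero components at $e_j$ and $e_{j'}$, with $j\neq j'$, then multiplication by an element of $P_{\lambda,j}\setminus P_{\lambda,j'}$ would shorten it without killing it. So it lies in some $Le_j$. It generates $Le_j$ over $R$, and therefore it generates $M_\lambda$ over $A$.
\end{proof}

\begin{remark}\label{infinite}
Since $R$ is $\Z$-simple, it is itself a simple $A$-module, with $t$ acting as $\sigma$. It contains $k[X]$, so its dimension is infinite. For the same reason $\GK A=\infty$.
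\end{remark}

The next lemma shows that very little freedom is needed to achieve condition (i) for a single sequence.

\begin{lemma}\label{generic}
Let $S_j$, $j\in\Z$, be non-empty finite subsets of $L$ with $\#S_j\to\infty$ as $|j|\to\infty$. Then there is a sequence $a$, with $a_j\in S_j$ for all $j$, such that every non-zero $F\in L[X]$ satisfies $F(a[j])\neq0$ for all but finitely many $j$.
\end{lemma}

\begin{proof}
Let $L_0\subseteq L$ be a countable field containing all the $S_j$. By expanding coefficients in a basis of $L$ over $L_0$, we see that it suffices to treat $F\in L_0[X]$. We choose the $a_j$ with $j\geq0$ so that the conclusion holds as $j\to+\infty$. The $a_j$ with $j<0$ are chosen symmetrically.

List the non-zero elements of $L_0[x_i:i\leq0]$ as $F_1,F_2,\dots$. For $j\geq0$, let $\nu(j)$ be the largest $\nu\in\{0,\dots,j\}$ such that $F_1,\dots,F_\nu$ involve only $x_{-j},\dots,x_0$ and the sum of their degrees is less than $\#S_j$. Then $\nu(j)\to\infty$. Given $a_0,\dots,a_{j-1}$, substitute $x_{-i}=a_{j-i}$, for $1\leq i\leq j$, in $F_1,\dots,F_{\nu(j)}$. This gives polynomials in $x_0$, and those which are non-zero have fewer than $\#S_j$ roots altogether. Choose $a_j\in S_j$ different from these roots.

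We show, by induction on $r$, that a non-zero $F\in L_0[X]$ in $r$ consecutive variables satisfies $F(a[j])\neq0$ for large $j$. This is clear for $r=0$. For $r\geq1$ we may shift $F$ and assume that the variables are $x_{1-r},\dots,x_0$. As a polynomial in $x_0$, it has a non-zero coefficient, and by induction this coefficient does not vanish at $a[j]$ for large $j$. Also, $F$ is among $F_1,\dots,F_{\nu(j)}$ for large $j$. The choice of $a_j$ then gives $F(a[j])\neq0$.
\end{proof}

We finish the section by relating the growth of $M_\lambda$ to the sequence. Fix $\lambda$ and drop it from the notation.

\begin{lemma}\label{estimates}
In the situation of Theorem \ref{construction}, the following hold.
\begin{enumerate}
\item[(a)] Let $V_0=k+kx_0+kt+kt^{-1}$. If $0\leq j_1,\dots,j_q\leq N$ and $l\geq0$, then
$$a_{j_1}\cdots a_{j_q}e_{-l}\in V_0^{2N+q+l}e_0.$$
\item[(b)] Let $V=W+kt+kt^{-1}$ be a standard frame, let $f_1,\dots,f_p$ span $W$, and let $M_0\subseteq M$ be finite-dimensional. Put $W_N=\sum_{|j|\leq N}\rho_j(W)$. Then there are an integer $r$, a finite-dimensional subspace $Y\subseteq L$ and polynomials $F_i,G_i\in k[x_{-r},\dots,x_r]$ such that
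$$V^nM_0\subseteq\bigoplus_{|j|\leq n+r}(W_{n+r})^n\,Ye_j\quad\text{for all }n,$$
and $\rho_j(f_i)=F_i(a[j])/G_i(a[j])$ whenever $|j|>r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume that $j_1\leq\dots\leq j_q$, and apply to $e_0$ the element
$$t^lx_{j_1}\cdots x_{j_q}=t^{l+j_1}x_0t^{j_2-j_1}x_0\cdots x_0t^{-j_q}\in V_0^{2N+q+l}.$$

For (b), write $f_i=F_i/G_i$. Choose $r$ and $Y$ so large that $M_0\subseteq\bigoplus_{|j|\leq r}Ye_j$, that the $F_i$ and $G_i$ involve only $x_{-r},\dots,x_r$, and that $G_i(a[j])\neq0$ for $|j|>r$. The last requirement can be met by Definition \ref{adm}(i). The inclusion follows by induction on $n$, since $t^{\pm1}$ changes the index $j$ by one, $W$ multiplies the coefficient of $e_j$ by elements of $\rho_j(W)$, and $1\in W$.
\end{proof}

\section{Simple modules of prescribed growth}

By a \emph{gauge} we mean an unbounded non-decreasing function $h:\{0,1,2,\dots\}\to\mathbb{R}$ with $1\leq h(n)\leq2^n$. We will apply Theorem \ref{construction} with $L=k(s)$, the field of rational functions in one variable.

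The \emph{height} $\hgt y$ of $y\in k(s)$ is the degree of its divisor of poles on $\mathbb{P}^1_k$. Constants have height $0$. The heights of $y+y'$ and $yy'$ are at most $\hgt y+\hgt y'$, and $\hgt y^{-1}=\hgt y$ for $y\neq0$. For an effective divisor $\Delta$, the space $\RR(\Delta)$ of functions with poles bounded by $\Delta$ has dimension $\deg\Delta+1$.

Given a gauge $h$, put
$$N_m=m+\min\{n:h(n)\geq2^m\}\qquad(m\geq0).$$
Then $0=N_0<N_1<\cdots$. If $N_m\leq n$ then $2^m\leq h(n)$, and hence
\begin{equation}\label{geom}
\sum_{m:\,N_m\leq n}2^m\leq2h(n).
\end{equation}
We say that a sequence $a$ in $k(s)$ is \emph{adapted} to $h$ if
$$a_{N_m}\in k^\times s^{2^m}\ \text{ for all } m\geq0,\qquad\text{and}\qquad\sum_{|j|\leq n}\hgt a_j\leq3h(n)\ \text{ for all }n\geq0.$$

\begin{proposition}\label{growth}
If a member $a^\lambda$ of an admissible family in $k(s)$ is adapted to a gauge $h$, then $M_\lambda$ has growth $n^2h(n)$.
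\end{proposition}

\begin{proof}
We begin with the lower bound. Let $n\geq1$ and $m=\lfloor\log_2h(n)\rfloor$. Then $m\leq n$ and $N_m\leq m+n\leq2n$. Every integer $i$ with $0\leq i<n2^m$ is a sum of at most $m+n\leq 2n$ numbers from $\{1,2,4,\dots,2^m\}$, with repetitions allowed. So, up to a non-zero scalar, $s^i$ is a product of at most $2n$ terms $a_j$ with $0\leq j\leq2n$. By Lemma \ref{estimates}(a), $s^ie_{-l}\in V_0^{7n}e_0$ for all such $i$ and all $0\leq l<n$. Therefore
$$\dim V_0^{7n}e_0\geq n^22^m\geq\tfrac12n^2h(n).$$

For the upper bound we use the notation of Lemma \ref{estimates}(b). By the properties of the height, there is a constant $C_1$ such that
$$\hgt\rho_j(f_i)\leq C_1\sum_{|l-j|\leq r}\hgt a_l\qquad(|j|>r,\ 1\leq i\leq p).$$
Let $\Delta_n$ be the sum of the divisors of poles of the members of a fixed basis of $Y$ and of all the $\rho_j(f_i)$ with $|j|\leq n+r$. The basis of $Y$ and the indices $|j|\leq r$ contribute a constant to $\deg\Delta_n$. Since $a$ is adapted to $h$, it follows that $\deg\Delta_n\leq C_2h(n+2r)$, with $C_2$ independent of $n$. Now $(W_{n+r})^nY\subseteq\RR((n+1)\Delta_n)$, and so
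$$\dim V^nM_0\leq(2n+2r+1)\bigl((n+1)C_2h(n+2r)+1\bigr).$$
This is at most $Cn^2h(Cn)$ for a suitable $C$.
\end{proof}

It remains to find adapted sequences which are admissible. The argument depends on the cardinality of $k$.

\begin{lemma}\label{ctble}
If $k$ is countably infinite and $h$ is a gauge, then there is a sequence in $k(s)$ which is adapted to $h$ and forms an admissible family by itself.
\end{lemma}

\begin{proof}
List the monic irreducible polynomials of $k[s]$ as $p_1,p_2,\dots$. Since $h$ is unbounded, there are integers $0<N'_1<N'_2<\cdots$ with $\deg p_1+\dots+\deg p_m\leq h(N'_m)$. Put $b_{N_m}=s^{2^m}$ for $m\geq0$, $b_{-N'_m}=1/p_m$ for $m\geq1$, and $b_j=1$ for all other $j$.

Apply Lemma \ref{generic} to subsets $S_j\subseteq k^\times b_j$ with $|j|+1$ elements. The resulting sequence satisfies Definition \ref{adm}(i), and it is adapted to $h$ by \eqref{geom} and the choice of the $N'_m$. The $k$-algebra generated by its terms contains $s$ and every $1/p_m$, so it equals $k(s)$. This gives (ii).
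\end{proof}

\begin{lemma}\label{unctble}
Let $k$ be uncountable and let $\Lambda$ be a non-empty set of gauges with $\#\Lambda\leq\#k$. Then there is an admissible family $(a^h)_{h\in\Lambda}$ in $k(s)$ in which $a^h$ is adapted to $h$.
\end{lemma}

\begin{proof}
Let $T$ be a transcendence basis of $k$ over its prime field $\Bbbk$. Since $\#T=\#k$, we can choose distinct elements $c^h_j\in T$, for $(h,j)\in\Lambda\times\Z$, leaving infinitely many elements of $T$ unused. Put $a^h_j=c^h_js^{2^m}$ if $j$ is the number $N_m$ attached to $h$, and $a^h_j=c^h_j$ for all other $j$. By \eqref{geom}, $a^h$ is adapted to $h$.

Let $0\neq F\in k[X]$. Its coefficients are algebraic over $\Bbbk(T_0)$ for some finite $T_0\subseteq T$. Let $k_1$ be the field which they generate over $\Bbbk(T_0)$. Then $T\setminus T_0$ is algebraically independent over $k_1(s)$. Now $F(a^h[j])$ is the value of a non-zero polynomial over $k_1(s)$ at the elements $c^h_{i+j}$, where $x_i$ runs over the variables of $F$. For all but finitely many $(h,j)$ these elements lie outside $T_0$, and then $F(a^h[j])\neq0$. This proves (i).

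For (ii), fix $h$. The terms of $a^h$ generate the algebra $k[s]$. So it is enough to show that, if $F(a^h)\neq0$, then $F(a^h)=G(a^h)$ for a polynomial $G$ which vanishes at no $a^{h'}[j]$. Put $H=x_{-1}-c^h_{-1}$. Then $H(a^h)=0$, while $H(a^{h'}[j])\neq0$ for all $(h',j)\neq(h,0)$. With $T_0$ and $k_1$ attached to $F$ as above, choose an unused $c\in T\setminus T_0$ and put $G=F+cH$. Then $G(a^h)=F(a^h)\neq0$. All the values $F(a^{h'}[j])$ and $H(a^{h'}[j])$ lie in the field generated over $k_1(s)$ by the used elements of $T$, and $c$ is transcendental over this field. Hence $G(a^{h'}[j])\neq0$ for $(h',j)\neq(h,0)$ as well.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be an infinite field and $h$ a gauge. Then there is a simple hereditary noetherian domain $A=R\rtimes_\sigma\Z$ with center $k$, where $R$ is a Dedekind domain, which has a simple module of growth $n^2h(n)$. In particular, every $\alpha\in[2,\infty]$ is the dimension of a simple module over such an algebra. If $\#k\geq2^{\aleph_0}$, then one algebra $A$ serves for all $h$ and all $\alpha$.
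\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{construction}, Proposition \ref{growth} and Lemmas \ref{ctble} and \ref{unctble}. For finite $\alpha\geq2$ take
$$h(n)=\min\{2^n,\ (n+1)^{\alpha-2}\log_2(n+2)\},$$
and for $\alpha=\infty$ take $h(n)=2^n$. There are $2^{\aleph_0}$ gauges, so if $\#k\geq2^{\aleph_0}$ then Lemma \ref{unctble} applies to the set of all of them.
\end{proof}

\begin{example}
There is a single simple noetherian $\mathbb{C}$-algebra with simple modules of growth $n^\pi$, of growth $n^2\log(n+2)$, and of the intermediate growth $n^22^{\sqrt n}$. Using a gauge which alternates between very long constant stretches and jumps to $2^n$, we see that the same algebra has a simple module whose growth $g$ satisfies
$$\liminf\frac{\log g(n)}{\log n}=2\qquad\text{and}\qquad\limsup\frac{\log g(n)}{\log n}=\infty.$$
\end{example}

\begin{remark}\label{countable}
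Theorem \ref{main} cannot hold with finitely presented algebras. A finitely generated module over a noetherian algebra is finitely presented. If the algebra is finitely presented too, then both are obtained by extension of scalars from finite presentations over a finitely generated field. There are only countably many such data up to isomorphism, and extension of scalars preserves the dimension.
\end{remark}

\section{Dimensions between one and two}

Bergman proved that no algebra has dimension strictly between $1$ and $2$ (see \cite[Theorem 2.5]{KL}). For simple modules over noetherian skew group rings of $\Z$, the existence of such a gap depends on the ground field. Let $\bar k$ be an algebraic closure of $k$. By the Artin--Schreier theorem, $[\bar k:k]$ is finite exactly when $k$ is algebraically closed or real closed.

\begin{theorem}\label{values}
Let $\Gamma(k)$ be the set of dimensions of simple modules over the rings $R\rtimes_\sigma\Z$, where $R$ is a commutative noetherian $k$-algebra and $\sigma$ is a $k$-automorphism. Then
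$$\Gamma(k)=\begin{cases}\{0\}\cup[1,\infty]&\text{if }[\bar k:k]=\infty,\\ \{0,1\}\cup[2,\infty]&\text{if }[\bar k:k]<\infty.\end{cases}$$
Every non-zero value is attained over a simple hereditary noetherian domain with center $k$.
\end{theorem}

The proof rests on two propositions, one for each kind of field.

\begin{proposition}\label{algebraic}
If $[\bar k:k]=\infty$ and $1\leq\alpha<\infty$, then there is an admissible sequence in an algebraic extension $L$ of $k$ whose module $M$ has dimension $\alpha$.
\end{proposition}

\begin{proof}
Over any finite extension $k'$ of $k$ there are algebraic elements of arbitrarily large degree. Indeed, if $k'$ is perfect, this follows from $[\bar k:k']=\infty$ and the primitive element theorem. If $k'$ is imperfect of characteristic $p$, take $p^n$-th roots of an element which is not a $p$-th power.

Put $\beta=\alpha-1$ and $\beta_m=\beta+1/m$, and fix an integer $\ell\geq\beta+1$. Starting from $k_0=k$ and $N_0=0$, we define inductively
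$$k_m=k_{m-1}(\theta_m),\qquad d_m=[k_m:k_{m-1}],\qquad N_m=\lceil d_m^{1/\beta_m}\rceil,$$
where $\theta_m\in\bar k$ is chosen of such large degree that
$$d_m\geq2,\qquad d_m\geq[k_{m-1}:k]^m\qquad\text{and}\qquad N_m>N_{m-1}+\ell.$$
Then
\begin{equation}\label{degrees}
(N_m-1)^\beta\leq d_m\leq N_m^\ell\qquad\text{and}\qquad[k_m:k]\leq d_m^{1+1/m}\leq N_m^{\beta_m(1+1/m)}.
\end{equation}

Let $L=\bigcup_mk_m$. Put $b_{N_m+i}=\theta_m^{N_m^i}$ for $m\geq1$ and $0\leq i<\ell$, and $b_j=1$ for all other $j$. Let $S_j=\{1\}$ for $|j|<N_1$. For $N_m\leq|j|<N_{m+1}$, with $m\geq1$, let $S_j$ be a subset of $k_{m-1}^\times b_j$ with $m$ elements. This is possible even for finite $k$, because $[k_{m-1}:k]\geq2^{m-1}$. Let $a$ be the sequence given by Lemma \ref{generic}. Since $a_{N_m}\in k_{m-1}^\times\theta_m$, induction on $m$ shows that the terms of $a$ generate $L$ as a $k$-algebra. So $a$ is admissible. Observe that $a_j\in k_m$ whenever $|j|<N_{m+1}$.

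For the lower bound, let $0\leq i<d_m$. By \eqref{degrees}, $i$ has at most $\ell$ digits in base $N_m$. So some element $y_i\in k_{m-1}^\times\theta_m^i$ is a product of at most $\ell N_m$ terms $a_j$ with $0\leq j\leq2N_m$. The $y_i$ are linearly independent over $k_{m-1}$, and hence over $k$. By Lemma \ref{estimates}(a), the elements $y_ie_{-l}$ with $0\leq l<N_m$ lie in $V_0^{(\ell+5)N_m}e_0$. Thus
$$\dim V_0^{(\ell+5)N_m}e_0\geq N_md_m\geq(N_m-1)^{1+\beta}$$
for all $m$, and $\GK M\geq\alpha$.

For the upper bound we use the notation of Lemma \ref{estimates}(b). Given a large $n$, define $m$ by $N_m\leq n+2r<N_{m+1}$. Then $k_m$ contains $\rho_j(f_i)$ for $r<|j|\leq n+r$. Since $m\to\infty$ with $n$, it also contains $Y$ and the finitely many $\rho_j(f_i)$ with $|j|\leq r$. Hence $(W_{n+r})^nY\subseteq k_m$, and \eqref{degrees} gives
$$\dim V^nM_0\leq(2n+2r+1)(n+2r)^{\beta_m(1+1/m)}.$$
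The last exponent tends to $\beta$, so $\GK M\leq\alpha$.
\end{proof}

\begin{proposition}\label{gap}
Suppose that $[\bar k:k]<\infty$. Let $R$ be a commutative noetherian $k$-algebra with a $k$-automorphism $\sigma$, and let $M$ be a simple module over $R\rtimes_\sigma\Z$. If $\GK M<2$, then $\GK M\leq1$.
\end{proposition}

\begin{proof}
Choose $0\neq m\in M$ whose annihilator $P\subseteq R$ is maximal among the annihilators of non-zero elements. Then $S=R/P$ is a domain, and $M=\sum_jt^jRm$. Each $t^jRm$ is an $R$-submodule whose non-zero elements have annihilator $\sigma^j(P)$.

If $S$ is algebraic over $k$, then $\dim_kS\leq[\bar k:k]$. For a standard frame $V$, the space $V^nM_0$ lies in the sum of $O(n)$ of the spaces $t^jRm$, and so $\GK M\leq1$. From now on we assume that $S$ contains an element $w_0$ which is transcendental over $k$. We proceed in three steps.

\smallskip
\emph{Step 1: reduction to a torsion-free module of finite rank.}
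For no $p\geq1$ is the sum $\sum_jt^{pj}Rm$ direct, since otherwise the elements $t^{pj}w_0^im$ would be linearly independent and $\GK M\geq2$. Each $\sigma^j(P)$ is a maximal annihilator. If these primes were pairwise distinct, they would be pairwise incomparable, and $\sum_jt^jRm$ would be direct. So $\sigma^p(P)=P$ for some $p\geq1$.

Let $\tau$ be the automorphism of $S$ induced by $\sigma^p$. Put $u=t^p$ and $N=\sum_ju^jRm$. Then $N$ is a cyclic module over $S\rtimes_\tau\Z$, and it is torsion-free over $S$ by the maximality of $P$. Also $M=\sum_{0\leq j<p}t^jN$. If $V=W+kt+kt^{-1}$ is a standard frame and $V'=\sum_{0\leq j<p}\sigma^{-j}(W)+ku+ku^{-1}$, then
$$V^n\sum_{0\leq j<p}t^jN_0\ \subseteq\ \sum_{0\leq j<p}t^j\,V'^{\,n}N_0$$
for every subspace $N_0\subseteq N$. Hence $\GK N=\GK M<2$, and it suffices to show that $\GK N\leq1$.

Let $Q$ be the field of fractions of $S$. Since $Sm\cong S$ and $\GK N<2$, the field $Q$ has transcendence degree one. As $\sum_ju^jRm$ is not direct, $m$ is killed by a non-zero element of $S\rtimes_\tau\Z$. So $Q\otimes_SN$ has finite dimension $d$ over $Q$. We identify it with $Q^d\supseteq N$. Then $u$ acts by $y\mapsto T\tau(y)$ for some $T\in\mathrm{GL}_d(Q)$.

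\smallskip
\emph{Step 2: the $\tau$-orbit of any $w\in S$ generates a finitely generated field.}
Let $\tau'$ be $\tau$ or $\tau^{-1}$, and put $w_i=\tau'^{\,i}(w)$ for $i\geq1$. Suppose that $w_n\notin k(w,w_1,\dots,w_{n-1})$ for all $n\geq1$. Then the $2^n$ square-free monomials in $w_1,\dots,w_n$ are linearly independent over $k$. They lie in $(k+kw+ku+ku^{-1})^{3n}$, and applying them to $m$ gives $\GK N=\infty$, a contradiction. So $w_n\in k(w,w_1,\dots,w_{n-1})$ for some $n$. Applying $\tau'$ repeatedly, we see that this field contains every $w_i$. Since this holds for both choices of $\tau'$, the claim follows.

\smallskip
\emph{Step 3: counting poles.}
Let $V=W+ku+ku^{-1}$ be a standard frame of $S\rtimes_\tau\Z$, and let $N_0\subseteq N$ be finite-dimensional. By Step 2 there is a finitely generated extension $Q_0\subseteq Q$ of $k$, with $\tau(Q_0)=Q_0$, which contains $w_0$, $W$, the entries of $T$ and the coordinates of the elements of $N_0$. It is a function field in one variable over $k$, and $\tau$ permutes its places and preserves their degrees.

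Suppose that some $w\in W$ has a pole $\mathfrak p$ with infinite $\tau$-orbit. Since $w$ has finitely many poles, we may assume that $\tau^i\mathfrak p$ is not a pole of $w$ for any $i>0$. Then $\tau^i\mathfrak p$ is a pole of $\tau^i(w)$, but not of $\tau^l(w)$ for $l<i$. So the $n^2$ elements
$$\tau^i(w)^q=u^iw^qu^{-i}\in V^{3n}\qquad(1\leq i,q\leq n)$$
are linearly independent. Applying them to $m$ gives $\GK N\geq2$, a contradiction.

Therefore $W\subseteq\RR(D)$ for some $\tau$-invariant effective divisor $D$ of $Q_0$, and $V^n\subseteq\sum_{|i|\leq n}\RR(nD)u^i$. Let $D'$ be an effective divisor which bounds the poles of the entries of $T$ and $T^{-1}$ and of the coordinates of the elements of $N_0$. For $i\geq1$ and $y\in N_0$ we have
$$u^iy=T\tau(T)\cdots\tau^{i-1}(T)\,\tau^i(y),\qquad u^{-i}y=\tau^{-1}(T^{-1})\cdots\tau^{-i}(T^{-1})\,\tau^{-i}(y).$$
Hence $V^nN_0\subseteq\RR(\Delta_n)^d$, where $\Delta_n=nD+2\sum_{|l|\leq n}\tau^lD'$. Since $\deg\Delta_n=O(n)$, we get $\dim V^nN_0=O(n)$. So $\GK N\leq1$.
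\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
No dimension lies in $(0,1)$, and the value $0$ is attained by $R=M=k$. If $[\bar k:k]=\infty$, then Proposition \ref{algebraic} and Theorem \ref{construction} give all values in $[1,\infty)$, and Remark \ref{infinite} gives the value $\infty$.

Let $[\bar k:k]<\infty$. Then $k$ is infinite, and Theorem \ref{main} gives all values in $[2,\infty]$. Lemma \ref{generic}, with $L=k$, gives an admissible sequence whose module $\bigoplus_jke_j$ has dimension $1$. Finally, Proposition \ref{gap} excludes the interval $(1,2)$.
\end{proof}

\end{document}
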